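\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\UT}{UT}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
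\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}

\title{Maximal compact quantum subgroups and group gradings on finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ be a finite-dimensional complex algebra, not necessarily associative. We prove that $\cA$ carries a single inner product for which every grading, by any group, is isomorphic to a grading with orthogonal components, unique up to a unitary automorphism. The same holds for coactions of compact quantum groups of Kac type. Hence $\cA$ has a canonical compact quantum automorphism group, and the $G$-gradings of $\cA$ are classified by the conjugacy classes of homomorphisms from the dual of $G$ into it. More generally, we extend the Cartan--Iwasawa--Malcev theorem from linear algebraic groups to all finitely generated complex Hopf algebras: each has a maximal compact quantum subgroup of Kac type, unique up to conjugacy, which contains a conjugate of every other one. As an application, every finite-dimensional associative algebra over an algebraically closed field of characteristic zero has one presentation by a tensor algebra which induces all its group gradings up to isomorphism. The quantum automorphism group is computed for a class of incidence algebras.
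\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of gradings by abelian groups on a finite-dimensional complex algebra $\cA$ rests on duality \cite{EK}. A $G$-grading is an action of the compact dual group of $G$, and by the Cartan--Iwasawa--Malcev theorem all compact subgroups of $\Aut(\cA)$ are conjugate into one of them. Thus the gradings by all abelian groups are found inside a single compact Lie group. For nonabelian groups this principle breaks down. A perfect group, for instance, has no nontrivial characters, so its gradings produce no automorphisms.

Nonabelian gradings cannot be ignored, as the upper triangular matrices are already graded by a free group. They have been studied one class of algebras at a time, for example in \cite{VZ} for triangular matrices and in \cite{MS,SSY,DY,HS} for incidence algebras. In the last of these works, Hindi and Sch\"utzer found that one consequence of duality holds for every group and every algebra: there are only finitely many isomorphism classes of gradings with a given finite support \cite[Theorem 9.10]{HS}. Their argument compares nearby gradings by the same group. It leads one to ask whether the global principle, which compares all gradings by all groups, also survives.

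We prove that it does. \emph{Every finite-dimensional complex algebra has an inner product such that each group grading is isomorphic to an orthogonal grading, and isomorphic orthogonal gradings are unitarily isomorphic} (Theorem~\ref{thm:cartan}). The inner product depends neither on the grading nor on the group, and the statement holds for all coactions of compact quantum groups of Kac type. The role of the compact Lie group is taken by a compact quantum group attached to $\cA$, which classifies the $G$-gradings for every $G$ (Theorem~\ref{thm:classification}).

The result has an intrinsic form. \emph{Every finitely generated complex Hopf algebra has a compact quantum subgroup of Kac type which contains a conjugate of every other one, and this subgroup is unique up to conjugacy} (Theorem~\ref{thm:cim}). No involution, cosemisimplicity or chain condition is assumed, and the conjugation is by classical points, however few these may be. We also deduce that all gradings of an associative algebra come from one presentation (Theorem~\ref{thm:presentation}), and that a finite-dimensional Hopf algebra generated by Kac algebras is a Kac algebra (Corollary~\ref{cor:hopf}).

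The closest earlier work is the following. Wang constructed compact quantum automorphism groups of finite-dimensional $C^*$-algebras with a given functional \cite{Wang98}, and So\l tan constructed the largest Kac subgroup of a quantum group that is already compact \cite{Soltan}. In both cases the unitary structure is given in advance. Andruskiewitsch proved that a cosemisimple Hopf algebra has at most one compact involution up to automorphism \cite{And94,AFH}, and Reutter proved a categorical counterpart \cite{Reutter}. These results compare two unitary structures on the same semisimple object, whereas we have to reconcile different quotients of a non-semisimple one. The universal coacting Hopf algebras of Manin \cite{Manin} (see also \cite{GP}) record all gradings, but are in general not cosemisimple. Elduque and Kochetov \cite{EK25} reduce the classification of $G$-gradings to that of almost fine gradings by means of maximal tori. Our proof starts from the tangent space computation of \cite[Theorem 9.10]{HS}, which Lemma~\ref{lem:key} generalizes. The idea of optimizing an inner product comes from Mostow \cite{Mostow} and from Kempf and Ness \cite{KN}. The classical route through a Levi decomposition is not available here (Remark~\ref{rem:final}).

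Section~\ref{sec:prelim} sets up the language of coactions. Section~\ref{sec:simult} contains the central argument, which makes two families of coactions unitary at the same time. Section~\ref{sec:cartan} constructs the inner product, Section~\ref{sec:cim} treats Hopf algebras, and Section~\ref{sec:presentation} treats associative algebras. Section~\ref{sec:classification} gives the classification and applies it to incidence algebras. It ends with examples which mark the limits of the theory, one of them showing that the finiteness theorem of \cite{HS} fails in every positive characteristic.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$ unless we say otherwise, and comodules are finite-dimensional. Hermitian forms are antilinear in the first variable. Our references for compact quantum groups are \cite{DK} and \cite[Chapter 11]{KS}.

Let $H$ be a Hopf algebra with antipode $S$. A coaction $\rho\colon V\to V\otimes H$ has a matrix $u$, defined by $\rho(v_j)=\sum_i v_i\otimes u_{ij}$, and $S(u)=u^{-1}$. Comodule maps are called \emph{colinear}, and $v$ is \emph{coinvariant} if $\rho(v)=v\otimes1$. For a linear isomorphism $g$ we put $g\rho=(g\otimes\id)\circ\rho\circ g^{-1}$. The dual comodule $V^*$ has matrix $S(u)^t$. Of the four canonical maps
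\begin{equation}\label{eq:four}
V^*\otimes V\to\CC,\qquad \CC\to V\otimes V^*,\qquad V\otimes V^*\to\CC,\qquad \CC\to V^*\otimes V,
\end{equation}
the first two are colinear because $S(u)u=uS(u)=1$. If $S^2=\id$, applying $S$ to these relations shows that the last two are colinear as well. In that case \emph{the partial trace of a colinear map over the leftmost or the rightmost tensor factor is colinear}.

A \emph{tensor} on $V$ is an element of a product $V_1\otimes\dots\otimes V_r$ with $r\geq1$ and $V_i\in\{V,V^*\}$. A \emph{tensor space} $Y$ is a finite direct sum of such products. Coactions and inner products on $V$ extend to $Y$. The group $\GL(V)$ acts on $Y$ by $T\mapsto gT$. Its Lie algebra $\End(V)$ acts by the Leibniz rule, $T\mapsto N\cdot T$, where $N$ acts on $V^*$ as $-N^t$.

\begin{definition}
An \emph{algebra} is a pair $\cA=(V,\cT)$, where $V$ is a finite-dimensional space and $\cT$ is any set of tensors on $V$. An \emph{automorphism} is an element of $\GL(V)$ fixing every $T\in\cT$, and a \emph{derivation} is an element of $\End(V)$ annihilating every $T\in\cT$. A \emph{coaction on $\cA$} is a coaction on $V$ for which every $T\in\cT$ is coinvariant. Two coactions $\rho,\rho'$ of $H$ on $\cA$ are \emph{isomorphic} if $\rho'=\varphi\rho$ for some $\varphi\in\Aut(\cA)$.
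\end{definition}

A linear map $V^{\otimes r}\to V^{\otimes s}$ is regarded as a tensor in $V^{\otimes s}\otimes(V^*)^{\otimes r}$, with the dual factors in reverse order. It is colinear exactly when this tensor is coinvariant. So the definition covers algebras with any number of multilinear operations, and a $G$-grading on such an algebra is a coaction of $\CC G$.

Let $H$ be a Hopf $*$-algebra. A Hermitian form $h$ on a comodule is \emph{invariant} if its Gram matrix satisfies $u^*hu=h$. For an inner product this says that $u$ is unitary in an orthonormal basis, and we then call the coaction \emph{unitary for $h$}.

\begin{definition}
A \emph{compact Kac algebra} is a Hopf $*$-algebra with $S^2=\id$ such that every comodule has an invariant inner product.
\end{definition}

These are the Hopf algebras of compact quantum groups of Kac type. They include the algebra $\cO(K)$ of representative functions on a compact group $K$, the finite-dimensional $C^*$-Hopf algebras, and the group algebra $\CC G$ of any group, with $g^*=g^{-1}$. A $G$-grading is unitary for $h$ if and only if it is \emph{orthogonal}, that is, its components are pairwise orthogonal. Another example is Wang's algebra $A_u(n)$, the universal $*$-algebra generated by the entries of an $n\times n$ matrix $u$ such that $u$ and $\bar u=(u_{ij}^*)$ are unitary \cite{Wang95}. Its quotients by Hopf $*$-ideals are compact Kac algebras. We write $\Hom$ for the set of Hopf algebra homomorphisms and $\Hom^*$ for those preserving the involution.

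By a \emph{family} $\cF$ on $V$ we mean any class of coactions on $V$ of compact Kac algebras, which may vary from one member to another. The words colinear, coinvariant and invariant then refer to all members at once, and a subspace is \emph{stable} if it is a subcomodule for all of them. We write $C(\cF)$ for the algebra of colinear endomorphisms of $V$, and $Y^{\cF}$ for the coinvariants in $Y$. The family is \emph{unitarizable} if it has an invariant inner product.

\begin{lemma}\label{lem:standard}
Let the family $\cF$ be unitary for $h$.
\begin{enumerate}
\item The induced inner product on every tensor space is invariant.
\item Adjoints of colinear maps are colinear, and orthogonal complements of stable subspaces are stable.
\item The invariant Hermitian forms on $V$ are the forms $h(\cdot,c\,\cdot)$ with $c\in C(\cF)$ self-adjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
In an orthonormal basis each member has a matrix with $S(u)=u^*$. The matrix of $V^*$ is then $\bar u$, which is unitary because the last two maps in \eqref{eq:four} are colinear. Tensor products of unitary comodules are unitary, which gives (i). A relation $fu=u'f$ between unitary matrices $u,u'$ implies $f^*u'=uf^*$. If $u$ is block upper triangular, so is $S(u)=u^*$, and hence $u$ is block diagonal. This gives (ii). Finally, $u^*cu=c$ is equivalent to $cu=uc$.
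\end{proof}

\begin{remark}\label{rem:log}
Suppose that $g\in\GL(V)$ has positive eigenvalues. Then $D=\log g$ is a polynomial in $g$, and it acts on every tensor space $Y$ with real eigenvalues. The function $(e^z-1)/z$ has no real zeros. Hence a vector of $Y$, or of a quotient of $Y$ by a subspace preserved by $D$, is fixed by $g$ if and only if it is annihilated by $D$.
\end{remark}

\section{Simultaneous unitarization of coactions}\label{sec:simult}

This section shows that two unitarizable families become unitary for a common inner product after one of them is moved by an automorphism.

\begin{theorem}\label{thm:simult}
Let $\cF_1$ and $\cF_2$ be unitarizable families of coactions on an algebra $\cA$. There is a derivation $D$ of $\cA$ such that $\cF_1\cup e^D\cF_2$ is unitarizable. Moreover, $D$ can be chosen to have real eigenvalues and to be colinear for every coaction in $\cF_1\cap\cF_2$.
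\end{theorem}

Three lemmas are needed. For a single grading, the first one comes down to the fact that changing the degree of one factor changes the degree of a product. This is the observation used in \cite[Theorem 9.10]{HS}.

\begin{lemma}\label{lem:key}
Let $\cF$ be unitary for an inner product on $V$, and let $Y$ be a tensor space. Let $P\colon Y\to Y^{\cF}$ and $E\colon\End(V)\to C(\cF)$ be the orthogonal projections, the second for the form $\tr(N^*N')$. Then $P$ commutes with the action of every $c\in C(\cF)$, and
\[
P(N\cdot T)=E(N)\cdot T\qquad(N\in\End(V),\ T\in Y^{\cF}).
\]
\end{lemma}
\begin{proof}
An endomorphism of $V$ is colinear if and only if its transpose is colinear on $V^*$. So each $c\in C(\cF)$ acts colinearly on $Y$ and preserves $Y^{\cF}$. The adjoint of this action is the action of $c^*\in C(\cF)$, and therefore $c$ commutes with $P$. In particular, the formula holds for $N\in C(\cF)$.

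Now let $E(N)=0$, that is, $\tr(Nc)=0$ for all $c\in C(\cF)$. We must show that $\langle T',N\cdot T\rangle=0$ for $T,T'\in Y^{\cF}$, and we may assume that $Y=V_1\otimes\dots\otimes V_r$. The operator $R\colon y\mapsto\langle T',y\rangle T$ is colinear. Take its partial traces over $V_1,\dots,V_{i-1}$ from the left and over $V_r,\dots,V_{i+1}$ from the right. The result is a colinear operator $R_i$ on $V_i$. The contribution of the $i$-th factor to $\langle T',N\cdot T\rangle$ is $\tr(NR_i)$ if $V_i=V$, and $-\tr(NR_i^t)$ if $V_i=V^*$. It vanishes in both cases.
\end{proof}

The next lemma chooses two invariant inner products as close to each other as possible.

\begin{lemma}\label{lem:closest}
Let $\cF_1,\cF_2$ be unitarizable families on $W\neq0$, and suppose that $0$ and $W$ are the only subspaces stable for both. Then there are $\cF_i$-invariant inner products $h_i$ and an $h_1$-self-adjoint operator $X$ such that
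\[
h_2=h_1(e^X\cdot,e^X\cdot)\qquad\text{and}\qquad \tr(Xc)=0\quad\text{for all }c\in C(\cF_1)+C(\cF_2).
\]
\end{lemma}
\begin{proof}
For $\cF_i$-invariant inner products $h_i$, write $h_2=h_1(\cdot,R\,\cdot)$ and put
\[
\delta(h_1,h_2)=\tr\bigl((\log R)^2\bigr).
\]
We first show that $\delta$ attains its infimum. Along a minimizing sequence we have $a^{-1}h_1\leq h_2\leq ah_1$ for a constant $a>0$. Multiplying both forms by the same scalar does not change $\delta$, so we may assume that $h_1$ has norm $1$ in the space of Hermitian forms. A subsequence then converges to a pair of nonzero positive semidefinite forms, which are invariant and satisfy the same inequalities. They therefore have the same null space. By Lemma~\ref{lem:standard}(iii) this null space is stable for both families, so it is zero. The limit is the required minimum.

Let $(h_1,h_2)$ be a minimum, and recall that $\frac{d}{dt}\tr f(R_t)=\tr(f'(R_t)\dot R_t)$ for $f$ holomorphic near the spectrum. If $c\in C(\cF_2)$ is $h_2$-self-adjoint, then $h_2(\cdot,(1+tc)\,\cdot)$ is an invariant inner product for small real $t$. This variation replaces $R$ by $R(1+tc)$, and the derivative of $\delta$ at $t=0$ is $2\tr(c\log R)$. In the same way, an $h_1$-self-adjoint $c\in C(\cF_1)$ replaces $R$ by $(1+tc)^{-1}R$ and gives the derivative $-2\tr(c\log R)$. These derivatives vanish. Since each $C(\cF_i)$ is spanned by its $h_i$-self-adjoint elements, we may take $X=\frac12\log R$.
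\end{proof}

The last lemma deals with the extensions between composition factors.

\begin{lemma}\label{lem:triangular}
Let $W=W_1\oplus\dots\oplus W_r$ be an orthogonal decomposition of an inner product space. Let $\cF_1,\cF_2$ be unitary families for which every $W_a$ is stable, put $C_i=C(\cF_i)$, and let $C_0\subseteq\End(W)$ be a subalgebra containing $C_1$ and $C_2$. Let $X\in C_0$ be self-adjoint, preserve every $W_a$, and be orthogonal to $C_1$ and $C_2$. Put
\[
\fn=\{N\in C_0\mid NW_a\subseteq W_{a+1}\oplus\dots\oplus W_r\text{ for all }a\}.
\]
Suppose that $T_1\in Y^{\cF_1}$ and $T_2\in Y^{\cF_2}$ satisfy $T_2=qT_1$ for some $q\in e^X+\fn$. Then $n_1T_1=n_2T_2$ for some $n_i\in1+(\fn\cap C_i)$.
\end{lemma}
\begin{proof}
Let $P_i,E_i$ be the projections of Lemma~\ref{lem:key} for $\cF_i$, so that $E_i(X)=0$. The map $E_i$ is a $C_i$-bimodule map, and $C_i$ contains the projections onto the $W_a$. Hence $E_i(\fn)\subseteq\fn\cap C_i$.

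The operator which multiplies $W_a$ by $a$ is self-adjoint and lies in $C_1\cap C_2$. Its eigenspaces in $Y$ give an orthogonal decomposition $Y=\bigoplus_{j\in\ZZ}Y_j$ into \emph{weights}, and we write $y_j$ for the component of $y$ in $Y_j$. The operators $P_1$, $P_2$ and $X$ preserve each $Y_j$, while $\fn\cdot Y_j\subseteq Y_{>j}$.

The set $e^X+\fn$ is closed under multiplication by $1+\fn$ on either side. So the hypotheses persist when $T_i$ is moved by an element of the group $1+(\fn\cap C_i)$. We assume that $T_1$ and $T_2$ agree in all weights below $j$, and show that such moves make them agree in weight $j$ as well. Induction on $j$ then proves the lemma. Write
\[
T_i\equiv T_0+w_i\pmod{Y_{>j}},\qquad T_0\in Y_{<j},\quad w_i\in Y_j.
\]
Then $T_0\in Y^{\cF_1}\cap Y^{\cF_2}$ and $w_i\in Y^{\cF_i}$.

\emph{A path from $w_1$ to $w_2$.} The operator $q$ has positive eigenvalues, and $D=\log q$ has the form $X+N_0$ with $N_0\in\fn$. Since $q$ fixes $T_0$ modulo $Y_{\geq j}$, Remark~\ref{rem:log} gives $D\cdot T_0\in Y_{\geq j}$. Put $b=(D\cdot T_0)_j$. Then $e^{sD}T_1\equiv T_0+w(s)$ modulo $Y_{>j}$, where $w(s)\in Y_j$ satisfies
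\begin{equation}\label{eq:ode}
w'(s)=X\cdot w(s)+b,\qquad w(0)=w_1,\qquad w(1)=w_2.
\end{equation}

\emph{The available corrections.} Define
\[
\fn'=\{N\in\fn\mid N\cdot T_0\in Y_{\geq j}\},\qquad L=\{(N\cdot T_0)_j\mid N\in\fn'\}.
\]
By Lemma~\ref{lem:key}, $P_i(N\cdot T_0)=E_i(N)\cdot T_0$. Hence $E_i(\fn')\subseteq\fn'\cap C_i$ and
\begin{equation}\label{eq:PL}
P_iL=\{(N\cdot T_0)_j\mid N\in\fn'\cap C_i\}\subseteq L.
\end{equation}
Likewise $P_i(D\cdot T_0)=E_i(N_0)\cdot T_0$, which shows that $E_i(N_0)\in\fn'$ and $P_ib\in L$. For $N\in\fn'$ we have $[D,N]\in\fn$ and
\[
[D,N]\cdot T_0=D\cdot(N\cdot T_0)-N\cdot(D\cdot T_0)\equiv X\cdot(N\cdot T_0)_j\pmod{Y_{>j}}.
\]
Therefore $X\cdot L\subseteq L$. Since $P_1$, $P_2$ and $X$ are self-adjoint on $Y_j$ and preserve $L$, they commute with the orthogonal projection $\pi$ of $Y_j$ onto the orthogonal complement of $L$.

\emph{The path is constant modulo $L$.} Put $v(s)=\pi w(s)$, $v_i=\pi w_i$ and
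\[
\Phi(v)=\langle v,X\cdot v\rangle+2\operatorname{Re}\langle v,\pi b\rangle.
\]
We have $v_i\in Y^{\cF_i}$, $P_i(X\cdot v_i)=E_i(X)\cdot v_i=0$ and $P_i\pi b=\pi P_ib=0$. Thus $\Phi(v_1)=\Phi(v_2)=0$. On the other hand, \eqref{eq:ode} gives $v'=X\cdot v+\pi b$, so
\[
\frac{d}{ds}\Phi(v(s))=2\|v'(s)\|^2.
\]
Integrating over $[0,1]$, we find that $v(s)$ is a constant $v$.

It follows that $w_i-v\in L\cap Y^{\cF_i}\subseteq P_iL$. By \eqref{eq:PL}, $w_i-v=(N_i\cdot T_0)_j$ for some $N_i\in\fn'\cap C_i$. Then $N_i\cdot T_i\equiv w_i-v$ modulo $Y_{>j}$, and a further application of $N_i$ lands in $Y_{>j}$. Hence $e^{-N_i}T_i\equiv T_0+v$ modulo $Y_{>j}$ for both $i$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simult}]
Write $\cA=(V,\cT)$. As $\End(V)$ is finite-dimensional, finitely many members of $\cT$ suffice to define the derivations of $\cA$. Let $T$ be their direct sum, an element of a tensor space.

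Choose a maximal chain $V=V^1\supsetneq\dots\supsetneq V^{r+1}=0$ of subspaces stable for both families, and put $W_a=V^a/V^{a+1}$ and $W=\bigoplus_aW_a$. A member $\rho$ of either family induces a coaction $\gr\rho$ on $W$. Put
\[
\cG_i=\gr\cF_i,\qquad \cG_0=\gr(\cF_1\cap\cF_2),\qquad C_0=C(\cG_0),
\]
and define $\fn$ as in Lemma~\ref{lem:triangular}. Orthogonal complements for an $\cF_i$-invariant inner product split the chain. This gives an isomorphism $s_i\colon V\to W$ which preserves the filtrations, induces the identity on each $W_a$, and satisfies $s_i\rho=\gr\rho$ for $\rho\in\cF_i$. In particular, $s_2s_1^{-1}\in1+\fn$.

Apply Lemma~\ref{lem:closest} to each $W_a$ and take direct sums. We obtain $\cG_i$-invariant inner products $h_i$ on $W$, and a block diagonal $h_1$-self-adjoint operator $X$, with $h_2=h_1(e^X\cdot,e^X\cdot)$. The diagonal blocks of an element $c\in C(\cG_i)$ are colinear, so $\tr(Xc)=0$. Both inner products are $\cG_0$-invariant, whence $e^{2X}\in C_0$ and $X\in C_0$.

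The families $\cG_1$ and $e^X\cG_2$ are unitary for $h_1$. Their algebras of colinear operators, $C(\cG_1)$ and $e^XC(\cG_2)e^{-X}$, lie in $C_0$ and are orthogonal to $X$. So Lemma~\ref{lem:triangular} applies to these two families, with $T_1=s_1T$ and $T_2=e^Xs_2T$. With the resulting $n_1,n_2$, put
\[
g=(n_1s_1)^{-1}n_2e^Xs_2 .
\]
Then $gT=T$. Since $s_1gs_1^{-1}\in e^X+\fn\subseteq C_0$, the operator $g$ has positive eigenvalues and is colinear for $\cF_1\cap\cF_2$. By Remark~\ref{rem:log}, $D=\log g$ is a derivation with real eigenvalues which is colinear for $\cF_1\cap\cF_2$. Finally, $n_1s_1$ carries $\cF_1$ to $\cG_1$ and $g\cF_2$ to $e^X\cG_2$. The pullback of $h_1$ along $n_1s_1$ is therefore invariant for $\cF_1\cup g\cF_2$.
\end{proof}

\section{Cartan inner products}\label{sec:cartan}

Fix an algebra $\cA=(V,\cT)$. For an inner product $h$, let $\cU(h)$ be the family of all coactions of compact Kac algebras on $\cA$ which are unitary for $h$, and let $K(h)$ be the compact group of $h$-unitary automorphisms of $\cA$. A compact subgroup $K$ of $\Aut(\cA)$ gives a coaction of $\cO(K)$ on $\cA$, and this coaction lies in $\cU(h)$ exactly when $K\subseteq K(h)$.

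\begin{definition}
We call $h$ a \emph{Cartan inner product} if $\cU(h)$ is maximal among the unitarizable families of coactions on $\cA$.
\end{definition}

If $h$ is Cartan, so is its transform by any automorphism, and so is every $\cU(h)$-invariant inner product.

\begin{theorem}\label{thm:cartan}
Every algebra $\cA$ has a Cartan inner product. Any such inner product $h$ has the following properties.
\begin{enumerate}
\item For every unitarizable family $\cF$ of coactions on $\cA$ there is a derivation $D$ with $e^D\cF\subseteq\cU(h)$. In particular, every coaction of a compact Kac algebra on $\cA$ is isomorphic to a unitary one, and every group grading is isomorphic to an orthogonal one.
\item If $\rho,\rho'\in\cU(h)$ are isomorphic, then $\rho'=\psi\rho$ for some $\psi\in K(h)$.
\item The group $K(h)$ is a maximal compact subgroup of $\Aut(\cA)$. If $h'$ is another Cartan inner product, then $e^D\cU(h')=\cU(h)$ for some derivation $D$.
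\end{enumerate}
\end{theorem}
\begin{proof}
Choose $h$ so that $\dim C(\cU(h))$ is least, and suppose that $\cU(h)\subseteq\cU(h')$. Then $C(\cU(h'))=C(\cU(h))$. Both inner products are $\cU(h)$-invariant, so $h=h'(\cdot,c\,\cdot)$ with $c$ in this algebra. By Lemma~\ref{lem:standard}(iii), $h$ is $\cU(h')$-invariant. Thus $\cU(h')=\cU(h)$, and $h$ is Cartan.

(i) By Theorem~\ref{thm:simult}, $\cU(h)\cup e^D\cF$ is unitarizable for some derivation $D$. By maximality it equals $\cU(h)$.

(ii) Let $\rho'=\varphi\rho$ with $\varphi\in\Aut(\cA)$. We encode $\varphi$ as a grading of a doubled algebra $\tilde\cA$, with underlying space $V\oplus V$. Put $\eta=\id\oplus(-\id)$. The tensors of $\tilde\cA$ are $\eta\otimes\eta$ and, for each $T\in\cT$, the sum of the two copies of $T$. For $\psi\in\Aut(\cA)$, the involution
\[
\sigma_\psi(v,w)=(\psi^{-1}w,\psi v)
\]
is an automorphism of $\tilde\cA$. We regard it as a $\ZZ_2$-grading, which is orthogonal exactly when $\sigma_\psi$ is an isometry. Consider the following families of coactions on $\tilde\cA$:
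\[
\cF_1=\{\sigma_{\id},\ \rho\oplus\rho'\}\cup\{\theta\oplus\theta\mid\theta\in\cU(h)\},\qquad
\cF_2=\{\sigma_\varphi,\ \rho\oplus\rho'\}.
\]
The first is unitary for $h\oplus h$, and the second for $h\oplus h(\varphi^{-1}\cdot,\varphi^{-1}\cdot)$. Let $D$ be the derivation of $\tilde\cA$ given by Theorem~\ref{thm:simult}. The relation $[D,\eta]\otimes\eta+\eta\otimes[D,\eta]=0$ forces $[D,\eta]=0$. Hence $D=D_1\oplus D_2$, where $D_1$ and $D_2$ are derivations of $\cA$, colinear for $\rho$ and $\rho'$ respectively. The automorphism $\psi=e^{D_2}\varphi e^{-D_1}$ then satisfies $\psi\rho=\rho'$ and $e^D\sigma_\varphi e^{-D}=\sigma_\psi$.

Take an inner product invariant for $\cF_1\cup e^D\cF_2$. As $\sigma_{\id}$ is an isometry, it restricts to the same inner product $h'$ on both copies of $V$. As $\sigma_\psi$ is an isometry, $\psi\in K(h')$. Moreover $h'$ is $\cU(h)$-invariant, so $\cU(h')=\cU(h)$, and therefore $K(h')=K(h)$.

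(iii) By (i), every compact subgroup of $\Aut(\cA)$ is conjugate into $K(h)$. A compact Lie group is not isomorphic to a proper closed subgroup of itself, so $K(h)$ is maximal. The last assertion follows from (i) and the maximality of $\cU(h')$.
\end{proof}

\begin{corollary}\label{cor:noder}
If $\cA$ has no nonzero derivations, then one inner product is invariant for all coactions of all compact Kac algebras on $\cA$. In particular, it makes all group gradings of $\cA$ orthogonal at once.\qed
\end{corollary}

\section{Maximal compact quantum subgroups}\label{sec:cim}

Let $\cH$ be a complex Hopf algebra which is \emph{finitely generated}, meaning that it is generated as an algebra by finitely many elements and their iterated antipodes. Its characters $\chi\colon\cH\to\CC$ form a group $\Gamma$, and each gives a Hopf algebra automorphism
\[
\Ad_\chi(x)=\sum\chi(x_{(1)})\,x_{(2)}\,\chi(Sx_{(3)}).
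\]
Quotients of $\cH$ play the part of subgroups, and the maps $\Ad_\chi$ that of conjugations. When $\cH$ is the coordinate ring of a linear algebraic group, the next theorem is the classical theorem on maximal compact subgroups.

\begin{theorem}\label{thm:cim}
There are a compact Kac algebra $\cH_c$ and a surjective Hopf algebra homomorphism $p\colon\cH\to\cH_c$ with the following properties.
\begin{enumerate}
\item Every Hopf algebra homomorphism from $\cH$ to a compact Kac algebra $H$ has the form $\alpha\circ p\circ\Ad_\chi$, with $\alpha\in\Hom^*(\cH_c,H)$ and $\chi\in\Gamma$.
\item The $*$-characters of $\cH_c$ form a maximal compact subgroup $K$ of $\Gamma$, and $\alpha\mapsto\alpha\circ p$ induces a bijection
\[
\Hom^*(\cH_c,H)/K\longrightarrow\Hom(\cH,H)/\Gamma .
\]
\item If $p'\colon\cH\to\cH_c'$ is another surjection onto a compact Kac algebra satisfying \textnormal{(i)}, then $p'=\alpha\circ p\circ\Ad_\chi$ for some $\chi\in\Gamma$ and some isomorphism $\alpha$ of Hopf $*$-algebras.
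\end{enumerate}
\end{theorem}

To reduce this to Theorem~\ref{thm:cartan}, we realize $\Gamma$ as the automorphism group of an algebra. A character $\chi$ acts on a comodule by $g_\chi=(\id\otimes\chi)\circ\rho$, and it fixes all coinvariant tensors.

\begin{lemma}\label{lem:realize}
Suppose that $\cH$ is finitely generated as an algebra. There is a comodule $V$, whose matrix entries generate $\cH$, such that every element of $\GL(V)$ fixing all coinvariant tensors is of the form $g_\chi$.
\end{lemma}
\begin{proof}
Choose a finite-dimensional subcoalgebra $U\ni1$ which generates $\cH$, and let $m_r\colon U^{\otimes r}\to U^r$ be the multiplication onto the span of the products of $r$ elements of $U$. The sets
\[
Z_r=\{\chi\in U^*\mid\chi(1)=1,\ \chi^{\otimes r}(\ker m_r)=0\}
\]
are Zariski closed and decrease with $r$. Their intersection consists of the restrictions of the characters of $\cH$, and it equals $Z_r$ for some $r$. Put $V=U\oplus U^r$, with the coaction given by $\Delta$.

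Let $g\in\GL(V)$ fix all coinvariant tensors. Then $g$ commutes with all colinear maps between tensor powers of $V$. So it preserves both summands, fixes $1\in U$, and commutes with $m_r$ and with the operators $(f\otimes\id)\Delta$ on $U$, for $f\in U^*$. Put $\chi=\varepsilon\circ g|_U$. For $x\in U$ and $f\in U^*$,
\[
f(gx)=\varepsilon\bigl((f\otimes\id)\Delta(gx)\bigr)=(f\otimes\chi)\Delta(x),
\]
so $g|_U=(\id\otimes\chi)\Delta$. Moreover $\chi(1)=1$ and $\chi^{\otimes r}=\varepsilon\circ m_r\circ g^{\otimes r}=\varepsilon\circ g\circ m_r$. Thus $\chi\in Z_r$ extends to a character. The maps $g$ and $g_\chi$ agree on $U$, and hence on $U^r$, because both commute with the surjection $m_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cim}]
The elements $S^2x-x$ generate a Hopf ideal which is killed by every character and by every homomorphism to a compact Kac algebra. Passing to the quotient, we may assume that $S^2=\id$. Then $\cH$ is finitely generated as an algebra. Let $\cA$ be the comodule $V$ of Lemma~\ref{lem:realize}, equipped with all its coinvariant tensors, so that $\chi\mapsto g_\chi$ identifies $\Gamma$ with $\Aut(\cA)$. Choose a Cartan inner product $h$, and let $x=(x_{ij})\in M_n(\cH)$ be the matrix of $V$ in an orthonormal basis.

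By \eqref{eq:four}, the assignments $u_{ij}\mapsto x_{ij}$ and $u_{ij}^*\mapsto S(x_{ji})$ define a surjective Hopf algebra homomorphism $A_u(n)\to\cH$. Let $I$ be its kernel. The antipode of $A_u(n)$ commutes with the involution, so $I+I^*$ is a Hopf $*$-ideal. Put
\[
\cH_c=A_u(n)/(I+I^*),
\]
and let $p$ be the induced surjection from $\cH=A_u(n)/I$.

A homomorphism $\pi\in\Hom(\cH,H)$ is determined by the coaction $\rho_\pi$ on $\cA$ with matrix $\pi(x)$, and $\rho_{\pi\circ\Ad_\chi}=g_\chi\rho_\pi$. The composite $A_u(n)\to H$ preserves the involution if and only if $\pi(x)$ is unitary. Hence $\pi=\alpha\circ p$ for some $\alpha\in\Hom^*(\cH_c,H)$ if and only if $\rho_\pi\in\cU(h)$. For the same reason the $*$-characters of $\cH_c$ correspond to $K(h)$. Assertions (i) and (ii) now follow from Theorem~\ref{thm:cartan}.

For (iii), write $p'=\alpha\circ p\circ\Ad_\chi$ and $p=\beta\circ p'\circ\Ad_{\chi'}$, and put $\gamma=\Ad_\chi\circ\Ad_{\chi'}$. Then $p=\beta\alpha p\gamma$, so $\gamma^{-1}(\ker p)\subseteq\ker p$. The automorphism $\gamma$ preserves every finite-dimensional subcoalgebra, and these exhaust $\cH$, so the inclusion is an equality. Hence $\alpha$ is injective. It is surjective because $p'$ is.
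\end{proof}

\begin{corollary}\label{cor:hopf}\leavevmode
\begin{enumerate}
\item A Hopf algebra homomorphism from a finitely generated compact Kac algebra to a compact Kac algebra becomes a $*$-homomorphism after composition with some $\Ad_\chi$.
\item Let $\cH$ be finitely generated with $\Gamma$ reductive, for instance finite. Suppose that no nonzero Hopf ideal is killed by all homomorphisms to compact Kac algebras. Then $\cH$ admits the structure of a compact Kac algebra, and in particular is cosemisimple.
\item If a finite-dimensional Hopf algebra $B$ is generated by Hopf subalgebras $B_i$, each admitting the structure of a compact Kac algebra, then $B$ admits such a structure.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Apply Theorem~\ref{thm:cim}(i) to the identity map, so that $\id=\alpha\circ p\circ\Ad_\chi$. Then $\alpha$ is a $*$-isomorphism and $p=\alpha^{-1}\circ\Ad_\chi^{-1}$. Now apply it to the given homomorphism.

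(ii) A maximal compact subgroup of a complex reductive group is Zariski dense \cite[Chapter 5, \S2]{OV}. So every character vanishes on $\ker p$, and every $\Ad_\chi$ preserves $\ker p$. By Theorem~\ref{thm:cim}(i), all homomorphisms to compact Kac algebras kill $\ker p$, which is therefore zero.

(iii) The dual of a finite-dimensional compact Kac algebra is again one. A Hopf ideal of $B^*$ killed by all the restrictions $B^*\to B_i^*$ is the annihilator of a Hopf subalgebra containing every $B_i$, so it is zero. As $B^*$ has finitely many characters, (ii) applies to it.
\end{proof}

Part (iii) bears on the question, recorded in \cite{And02}, whether every semisimple complex Hopf algebra has a compact involution. We do not settle this question, but a counterexample of least dimension must have a unique maximal proper Hopf subalgebra.

\section{Graded presentations of associative algebras}\label{sec:presentation}

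In this section $\cA$ is a finite-dimensional unital associative algebra with Jacobson radical $J$. Choose a subalgebra $B$ with $\cA=B\oplus J$, and a $B$-sub-bimodule $M$ with $J=M\oplus J^2$. This presents $\cA$ as a quotient $T_B(M)/I$ of a tensor algebra. Different choices need not be related by an automorphism, and they can exhibit different gradings; see \cite[Example 1]{LeMeur}. Le Meur \cite{LeMeur} found a presentation which accounts for all Galois coverings when $\cA$ is basic and connected, the characteristic is zero, and the quiver has no double bypass. We show that every algebra has a choice of $B$ and $M$ which serves for all gradings.

\begin{theorem}\label{thm:presentation}
Let $\cA$ be a finite-dimensional unital associative algebra over an algebraically closed field of characteristic zero. Then $B$ and $M$ can be chosen so that, for every group $G$:
\begin{enumerate}
\item every $G$-grading of $\cA$ is isomorphic to one in which $B$ and $M$ are graded;
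\item if two $G$-gradings in which $B$ and $M$ are graded are isomorphic, then some graded isomorphism between them preserves $B$ and $M$.
\end{enumerate}
Over $\CC$, the same $B$ and $M$ serve for all coactions of compact Kac algebras.
\end{theorem}

Thus the $G$-gradings of $\cA$ are classified by the $G$-gradings of the pair $(B,M)$ for which the fixed ideal $I$ is graded, modulo the automorphisms of the pair which preserve $I$. Compare \cite[Theorems 6.1 and 8.2]{HS} for incidence algebras. For a single coaction, the statements about $J$ and $B$ in the next lemma go back to \cite{Linchenko} and \cite{SvO}. We include the proof for a family.

\begin{lemma}\label{lem:wedderburn}
Let $\cF$ be a unitarizable family of coactions on a complex unital associative algebra $\cA$. Then the traces of left and of right multiplication are colinear functionals, all powers of $J$ are stable, and $B$ and $M$ can be chosen stable.
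\end{lemma}
\begin{proof}
The two functionals are partial traces of the multiplication, so they are colinear. Let $\tau$ be the first. In characteristic zero $J$ is the null space of the form $\tau(ab)$, that is, the kernel of a colinear map $\cA\to\cA^*$. So $J$ and its powers are stable.

The corresponding form on $\cA/J$ is colinear and nondegenerate. Its Casimir element $\sum_ia_i\otimes b_i$ is therefore coinvariant. On a simple factor $M_d(\CC)$ this element is $d^{-1}\sum E_{kl}\otimes E_{lk}$, and hence
\[
\sum_ia_ib_i=1,\qquad \sum_ixa_i\otimes b_i=\sum_ia_i\otimes b_ix\qquad(x\in\cA/J).
\]
The orthogonal complement of $J$ gives a colinear linear section $s\colon\cA/J\to\cA$. Suppose that $c(x,y)=s(xy)-s(x)s(y)$ takes its values in $J^k$, where $k\geq1$. Modulo $J^{k+1}$ it is a Hochschild cocycle, and the colinear map $f(x)=\sum_is(a_i)c(b_i,x)$ satisfies
\[
c(x,y)\equiv s(x)f(y)-f(xy)+f(x)s(y)\pmod{J^{k+1}}.
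\]
So $s+f$ is a colinear section which is multiplicative modulo $J^{k+1}$. After finitely many steps we reach a multiplicative one, whose image is a stable subalgebra $B$.

Identify $B$ with $\cA/J$, and let $q\colon J\to J^2$ be the orthogonal projection. Then $x\mapsto\sum_{i,j}a_i\,q(b_ixa_j)\,b_j$ is a colinear projection of $B$-bimodules from $J$ onto $J^2$. Let $M$ be its kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
Suppose first that the field is $\CC$. Take a Cartan inner product $h$, and apply Lemma~\ref{lem:wedderburn} to $\cU(h)$. Then (i) follows from Theorem~\ref{thm:cartan}(i).

For (ii), let $\cA'$ be $\cA$ with the three projections of $B\oplus M\oplus J^2$ as additional operations. The coactions on $\cA'$ are the coactions on $\cA$ for which $B$ and $M$ are stable. They include $\cU(h)$, so $h$ is also Cartan for $\cA'$, and $K(h)\subseteq\Aut(\cA')$. Given two coactions on $\cA'$ which are isomorphic on $\cA$, move each into $\cU(h)$ by an automorphism of $\cA'$. By Theorem~\ref{thm:cartan}(ii) for $\cA$, the results differ by an element of $K(h)$. This proves (ii).

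Now fix $n=\dim\cA$. A grading with support $\{g_1,\dots,g_r\}$, $r\leq n$, is a decomposition into $r$ subspaces, subject to conditions which depend only on the set of triples $(i,j,k)$ with $g_ig_j=g_k$. Only finitely many such sets occur as the group varies, and isomorphic gradings have the same support. The statement about gradings in dimension $n$ is therefore a single first-order sentence about the field. By the Lefschetz principle it holds over every algebraically closed field of characteristic zero.
\end{proof}

\section{The classification of $G$-gradings}\label{sec:classification}

We return to an arbitrary complex algebra $\cA=(V,\cT)$ of dimension $n$, and describe the object which replaces the maximal compact subgroup of $\Aut(\cA)$.

\begin{definition}
Choose a Cartan inner product $h$ and an orthonormal basis, and let $A_u(n)$ coact on $V$ with matrix $u$. We denote by $Q(\cA)$ the quotient of $A_u(n)$ by the $*$-ideal generated by the relations which say that every $T\in\cT$ is coinvariant. It is the Hopf algebra of the \emph{compact quantum automorphism group} of $\cA$.
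\end{definition}

\begin{theorem}\label{thm:classification}
The algebra $Q(\cA)$ is a compact Kac algebra, independent of the choices up to isomorphism, and its group $K$ of $*$-characters is a maximal compact subgroup of $\Aut(\cA)$. For every compact Kac algebra $H$, the isomorphism classes of coactions of $H$ on $\cA$ correspond bijectively to $\Hom^*(Q(\cA),H)/K$. In particular, for every group $G$ there are bijections between:
\begin{enumerate}
\item the isomorphism classes of $G$-gradings of $\cA$;
\item the $K$-orbits of $G$-gradings of $\cA$ which are orthogonal for $h$;
\item the $K$-conjugacy classes in $\Hom^*(Q(\cA),\CC G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $z$ be the matrix of the tensor space containing $T\in\cT$. The relations for $T$ are $r_a=\sum_bz_{ab}T_b-T_a$. They satisfy
\[
\Delta r_a=\sum_bz_{ab}\otimes r_b+r_a\otimes1,\qquad \varepsilon(r_a)=0,\qquad Sr_a=-\sum_bS(z_{ab})r_b.
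\]
So, together with their adjoints, they generate a Hopf $*$-ideal, and $Q(\cA)$ is a compact Kac algebra. By construction, $\Hom^*(Q(\cA),H)$ is the set of coactions of $H$ which lie in $\cU(h)$. The $*$-characters are the elements $k\in K(h)$, and conjugation by $k$ is given by $u\mapsto kuk^{-1}$. The bijections now follow from Theorem~\ref{thm:cartan}(i) and (ii). By Theorem~\ref{thm:cartan}(iii), different choices give isomorphic functors $H\mapsto\Hom^*(Q(\cA),H)$, and hence isomorphic algebras $Q(\cA)$.
\end{proof}

It follows that two algebras $\cA$, $\cA'$ with $Q(\cA)\cong Q(\cA')$ have the same classification of $G$-gradings for every group $G$. This is a nonabelian counterpart of the transfer of gradings along isomorphisms of automorphism groups in \cite[Chapter 1]{EK}.

We now turn to the incidence algebra $I(\cP,\CC)$ of a finite poset $\cP$, with its basis $e_{xy}$, $x\leq y$. Let $\ell(x,y)$ be the greatest length of a chain in the interval $[x,y]$.

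\begin{proposition}\label{prop:incidence}
The algebra $I(\cP,\CC)$ has a Cartan inner product for which the $e_{xy}$ are pairwise orthogonal and the $e_{xx}$ have norm $1$. Suppose in addition that the cardinality of $[x,y]$ depends only on $\ell(x,y)$. Then the inner product with orthonormal basis $\{e_{xy}\}$ is Cartan. In that case $Q(I(\cP,\CC))$ is the universal $*$-algebra on generators $u_{xy,pq}$, for $x\leq y$ and $p\leq q$, such that $u$ and $\bar u$ are unitary and
\[
\sum_{y\in[x,z]}u_{xy,pq}\,u_{yz,q'r}=\delta_{qq'}\,u_{xz,pr},\qquad \sum_{p\in\cP}u_{xy,pp}=\delta_{xy}.
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:cartan} there is a Cartan inner product $h$ which is invariant under conjugation by the diagonal elements with entries of modulus $1$. The weight spaces of this torus are the diagonal subalgebra $\cD=\CC^{\cP}$ and the lines $\CC e_{xy}$, $x<y$, so these are pairwise orthogonal. Put $\cU=\cU(h)$. By Lemma~\ref{lem:wedderburn}, $J$ is stable, and hence so is $\cD=J^\perp$.

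The algebra $\cD$ has no nonzero derivations. By Corollary~\ref{cor:noder}, one inner product on it is invariant for all coactions of compact Kac algebras, including the action of the symmetric group. It must be $a\sum_x\bar v_xw_x+b\,\overline{\tau(v)}\tau(w)$ with $a>0$, where $\tau(v)=\sum_xv_x$. The second term is itself invariant, since $\tau$ is the regular trace of $\cD$. So the standard inner product on $\cD$ is invariant, and we may substitute it for $h|_{\cD}$. This proves the first assertion.

For a real function $w$ on the pairs $x<y$, let $h_w$ be the inner product of this shape with $\|e_{xy}\|^2=e^{w(x,y)}$, and write $h=h_{w_0}$. Let $\diag(c)$ be the operator which kills $\cD$ and multiplies $e_{xy}$ by $c(x,y)$, and let $\cW$ be the space of real functions $c$ with $\diag(c)\in C(\cU)$. Then $h_w$ is $\cU$-invariant for all $w\in w_0+\cW$. Consider the convex function
\[
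F(w)=\sum_{x<y<z}\bigl(e^{\partial w(x,y,z)}-\partial w(x,y,z)\bigr),
\]
where $\partial w(x,y,z)=w(x,z)-w(x,y)-w(y,z)$. We claim that its gradient lies in $\cW$ at every point of $w_0+\cW$.

Let $\mu$ be the multiplication $J\otimes J\to J$, extended by zero to a coinvariant tensor. The sum of the exponentials is $h_w(\mu,\mu)$, and its derivative in a direction $c$ is $h_w(\mu,\diag(c)\cdot\mu)$. Every element of $C(\cU)$ commutes with the torus, so it is diagonal on $J$, and the real and imaginary parts of its diagonal belong to $\cW$. Hence $c\perp\cW$ implies $\diag(c)\perp C(\cU)$, and the derivative then vanishes by Lemma~\ref{lem:key}.

The gradient of $\sum\partial w$ is the function
\[
(x,y)\longmapsto|\{z\mid x<z<y\}|-|\{z\mid z<x\}|-|\{z\mid z>y\}|.
\]
Every function of $\ell(x,y)$ lies in $\cW$, because $J^k$ is stable and is spanned by the $e_{xy}$ with $\ell(x,y)\geq k$. By hypothesis this covers the first term. The trace of left multiplication is represented by the vector $d=\sum_y|\{z\mid z\geq y\}|\,e_{yy}$, which is therefore coinvariant. Right multiplication by $d$ is then colinear, so the third term lies in $\cW$. The second term is treated symmetrically, and the claim follows.

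Since $e^t-t\to\infty$ as $t\to\pm\infty$, the function $F$ attains a minimum on $w_0+\cW$, say at $w$. The gradient there lies in $\cW\cap\cW^\perp=0$, so $w$ is a global minimum. As $e^t-t\geq1$ with equality only at $t=0$, comparison with $F(0)$ gives $\partial w=0$. Therefore the map which fixes $\cD$ and sends $e_{xy}$ to $e^{-w(x,y)/2}e_{xy}$ is an automorphism. It pulls the Cartan inner product $h_w$ back to the standard one. The displayed relations express the coinvariance of the multiplication and of the unit.
\end{proof}

\begin{example}
The additional hypothesis holds for face posets of simplicial complexes, for lattices of subspaces of finite vector spaces, and for the octahedral poset of \cite[Example 9.13]{HS}. For an antichain the relations give the quantum permutation group of \cite{Wang98}. For a chain with $n$ elements, the coinvariant element $d$ generates $\cD$, so every line $\CC e_{xy}$ is a subcomodule. The matrix $u$ is then diagonal, with grouplike entries subject only to $g_{xy}g_{yz}=g_{xz}$. Hence $Q(\UT_n\CC)$ is the group algebra of the free group of rank $n-1$, in agreement with \cite{VZ}.
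\end{example}

Positive characteristic is different already at the local level. The next example shows that \cite[Theorem 9.10]{HS} does not extend to it, a case left open in \cite[Remark 9.11]{HS}.

\begin{example}
Let $\FF$ be algebraically closed of characteristic $p>0$, put $f=xy(x+y)$, and let
\[
\cA=\FF[x,y]\big/\bigl((f^p)+(x,y)^{3p+1}\bigr),
\]
with maximal ideal $\fm$. For $\lambda\in\FF$, grade $\FF[x,y]$ by $\ZZ_p$ so that $\deg y=0$ and $\deg(x+\lambda y)=1$. Every $p$-th power has degree $0$, so $\cA$ inherits the grading. The linear map induced on $\fm/\fm^2$ by an automorphism of $\cA$ preserves $f^p$ up to a scalar, and hence permutes the lines spanned by $x$, $y$ and $x+y$. So $\Aut(\cA)$ acts on the lines of $\fm/\fm^2$ through a group of order at most $6$. A graded isomorphism must match the lines of degree $1$. Each isomorphism class therefore contains at most six of these gradings, and $\cA$ has infinitely many non-isomorphic $\ZZ_p$-gradings.
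\end{example}

\begin{remark}\label{rem:final}
(1) Theorem~\ref{thm:cim} becomes false if the condition $S^2=\id$ is removed from the definition of a compact Kac algebra; compare the non-existence results in \cite{Wang98}. The free Hopf algebra on the $2\times2$ matrix coalgebra maps onto $\cO(SU_q(2))$ for every $0<q<1$, and there $S^2$ has the eigenvalue $q^2$. A single compact quotient has countable dimension, and $S^2$ is diagonalizable on it. So only countably many eigenvalues occur in its quotients.

(2) In the classical case, the maximal compact subgroup can be obtained by splitting the quotient by the unipotent radical. No such splitting exists for Hopf algebras. Take a central grouplike element $a$, and elements $x,y$ with $\Delta x=x\otimes1+a\otimes x$, $\Delta y=y\otimes1+a\otimes y$ and $xy-yx=1-a^2$. The resulting Hopf algebra has $S^2=\id$ and coradical $\CC[a^{\pm1}]$, but the last relation rules out a retraction onto the coradical. Lemma~\ref{lem:triangular} takes the place of the splitting.

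(3) As in the abelian case, Theorem~\ref{thm:classification} does not by itself list the gradings of a given algebra. It shows that they all lie in one compact quantum group, as its group dual subgroups. These are the subgroups which Banica and Patri \cite{BP} study as substitutes for tori.
\end{remark}

\end{document}
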